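# Exponential length multiplicities without arithmeticity: the Aurich–Marklof tetrahedron and arithmetic dimension beyond two

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Gamma\ni -I$ be a lattice in $\mathrm{SL}_2(\mathbb R)$ or $\mathrm{SL}_2(\mathbb C)$. Let $X=\Gamma\backslash\mathbb H^n$, with $n=2$ or $3$, and put $\delta=n-1$. Let $N(L)$ be the number of closed geodesics of length at most $L$, and $N'(L)$ the number of distinct real lengths among them. The prime geodesic theorem gives $N(L)=e^{(\delta+o(1))L}$. The *mean multiplicity* is $N/N'$, and we put
$$\mu^-=\liminf_{L\to\infty}\frac1L\log\frac{N(L)}{N'(L)},\qquad \mu^+=\limsup_{L\to\infty}\frac1L\log\frac{N(L)}{N'(L)} .$$
For arithmetic lattices the mean multiplicity grows with exponent $\delta/2$ (see [LS], [Ma]). Belolipetsky, Cosac, Dória and Teixeira Paula [BCDT] record two open problems about non-arithmetic lattices.

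**Problem 1.** Aurich and Marklof [AM] found numerically in 1995 that multiplicities grow exponentially for $T_8$, the only non-arithmetic compact Coxeter tetrahedron in $\mathbb H^3$. The observed exponent is smaller than the arithmetic one. Prove this.

**Problem 2.** A Fuchsian lattice is *semi-arithmetic* if its traces are algebraic integers and its invariant trace field is totally real. Its *arithmetic dimension* is the number of embeddings of that field at which the traces are unbounded. Can the mean multiplicity grow exponentially when this dimension exceeds two?

### Previous results

Exponential growth is proved in [BCDT] for semi-arithmetic surfaces of arithmetic dimension at most two that admit a modular embedding. Bogomolny and Schmit [BS] studied Hecke groups heuristically, through the joint distribution of Galois conjugate lengths. Beyond dimension two the growth was too small to observe numerically. Zuevsky [Z1] gave a sufficient condition in dimension at least three, but no group was known to satisfy it. He names the triangle group $(2,3,19)$ as a test case.

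In the opposite direction, Hao [Ha] proved that $N'(L)\neq o(e^{L/2}\log\log L)$ for non-arithmetic surfaces with cusps. Bogachev [Bo] proved the positive trace gap conjecture. Neither result gives $\mu^+<\delta/2$.

### New results

**Theorem A.** For the rotation group of $T_8$, and for each of its finite-index subgroups,
$$0.407<\mu^-\le\mu^+<1 .$$

**Theorem B.** The triangle groups in the table satisfy $0<\mu^-\le\mu^+<1/2$. Moreover, for every $\varepsilon>0$, all but an exponentially small proportion of the closed geodesics of length at most $L$ have multiplicity at least $e^{(\beta-\varepsilon)L}$.

| group | $(2,7,\infty)$ | $(2,9,\infty)$ | $(2,18,\infty)$ | $(2,3,19)$ | $(2,5,11)$ | $(2,9,54)$ |
|---|---|---|---|---|---|---|
| arithmetic dimension | 3 | 3 | 3 | 3 | 4 | 5 |
| $\beta$ | $1/10$ | $1/14$ | $1/8$ | $5/26$ | $3/23$ | $1/20$ |

Both follow from a general theorem. In §2 we define numbers $h\le H$, the typical and the maximal ratio of arithmetic height to hyperbolic length.

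**Theorem C.** Let $\Gamma$ be any lattice as above, cocompact or not.

1. $\mu^+\le \delta h/(h+H)$.
2. If $\Gamma$ is not arithmetic, then $h<H$. Hence $\mu^+<\delta/2$.
3. If $\Gamma$ has algebraic traces, then $\mu^-\ge\delta(1-H/2)$.
4. If $\Gamma$ has algebraic traces and $h<2$, then $\mu^->0$. Moreover, for every $\varepsilon>0$, all but an exponentially small proportion of the closed geodesics of length at most $L$ have multiplicity at least $e^{(\delta(1-h/2)-\varepsilon)L}$.

We count iterates of geodesics. By part 2, omitting them does not change $\mu^\pm$ for non-arithmetic lattices.

Part 2 also implies the conjectures of Sarnak and Schmutz studied in [Ha], with a power gain. Bogachev [Bo] reports proposed solutions of those conjectures, obtained with Kolpakov. I have not seen them and claim no priority for that consequence. I do not decide whether $h\ge2$ rules out exponential growth.

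The starting point is Hao's idea. The entries of the powers of a matrix satisfy a second-order recurrence, and when their denominators grow, this growth forces extra traces. We replace denominators by a height summed over all places. A power of one element of large height then separates the traces of typical elements. Conversely, a small typical height leaves too few possible traces.

## 2. Height and length

Fix $o\in\mathbb H^n$ with stabilizer $\{\pm I\}$. Put $d(\gamma)=d(o,\gamma o)=2\log\|\gamma\|+O(1)$ and $B_r=\{\gamma:d(\gamma)\le r\}$. Then $\#B_r\asymp e^{\delta r}$. Write $\ell(\gamma)$ for translation length. The word "loxodromic" includes "hyperbolic".

### The height

If $\Gamma$ has algebraic traces, let $\rho$ be a conjugate of the inclusion with algebraic entries. This is always the case when $n=3$ [MR, Ch. 3].

Otherwise, let $V$ be the $\mathbb Q$-Zariski closure of the tuple of entries of a finite generating set. Real algebraic points are dense in $V(\mathbb R)$. Specialize the entries to a nearby such point, and call the resulting representation $\rho$. It preserves the traces $\pm2$. Small deformations of a Fuchsian lattice that preserve parabolics are discrete and faithful [Ber], so $\rho$ is discrete and faithful.

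In both cases $\rho(\Gamma)$ is Zariski dense, and elements with distinct $\rho$-traces have distinct traces.

Let $k=\mathbb Q(\operatorname{tr}^2\rho(\gamma):\gamma\in\Gamma)$ be the invariant trace field. It is unchanged on passing to a finite-index subgroup. It contains the $\rho$-traces of the finite-index subgroup $\Gamma^{(2)}$ generated by squares [MR, Ch. 3].

Choose a number field $K$, stable under complex conjugation, and an integer $q_0$ with $\rho(\Gamma)\subset \mathrm{SL}_2(\mathcal O_K[1/q_0])$. Let $S$ consist of the archimedean places and the places dividing $q_0$. Let each $|\cdot|_v$ extend the standard absolute value on $\mathbb Q_v$, and put $n_v=[K_v:\mathbb Q_v]/[K:k]$. Let $\|\cdot\|_v$ be the operator norm, taken for the Euclidean norm at archimedean places and for the maximum norm elsewhere. Define
$$D_v(\gamma)=2n_v\log\|\rho(\gamma)\|_v,\qquad D=\sum_vD_v .$$
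Each $D_v$ is nonnegative, subadditive and invariant under inversion. Enlarging $K$ does not change $D$, and conjugating $\rho$ changes it by $O(1)$. If $\lambda$ is an eigenvalue of $\rho(\gamma)$, then, computing in a field that contains $\lambda$,
$$\ell_D(\gamma):=\lim_{m\to\infty}\frac{D(\gamma^m)}m=2\sum_vn_v\bigl|\log|\lambda|_v\bigr| .$$
This vanishes unless $\gamma$ is loxodromic. Put
$$H=\sup_{\gamma\text{ loxodromic}}\frac{\ell_D(\gamma)}{\delta\,\ell(\gamma)}>0 .$$

### Cutting geodesics

Remove from $\mathbb H^n$ an invariant family of open horoballs at the cusps, at mutual distance at least $1$ and not containing $o$. The remainder $Y$ lies within some distance $\Delta$ of $\Gamma o$. Every closed geodesic meets the image of $Y$, so one of length at most $L$ has a representative in $B_{L+2\Delta}$.

Let $P$ consist of $I$ and all $g^{-1}g'$ such that $go$ and $g'o$ lie within $\Delta$ of the boundary of the same horoball. Then $P$ lies in finitely many two-sided translates of cusp stabilizers. These stabilizers are virtually unipotent groups $\mathbb Z^\delta$. The element indexed by $z\in\mathbb Z^\delta$ has $d=2\log(2+|z|)+O(1)$ and $D\ll\log(2+|z|)$. Hence
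$$\#(P\cap B_t)\ll e^{\delta t/2},\qquad D(p)\ll1+d(p)\quad(p\in P).$$

For $T\ge1$, let $U_T$ be the set of products $u=gp$ with
$$g\in B_{T+2\Delta},\qquad p\in P,\qquad d(g)+d(p)\le d(u)+6\Delta,\qquad d(u)\ge T-2\Delta .$$
Summing over the integer part of $d(g)$ gives, uniformly in $T$ and $j\geq0$,
$$\#(U_T\cap B_{T+j})\ll e^{\delta(T+j/2)}.\tag{1}$$

Cut the segment $[o,\gamma o]$ repeatedly, each time at the first point of $Y$ at distance at least $T$ from the previous cut. Approximate the cuts, and the points where the segment enters horoballs, by orbit points within $\Delta$. This gives
$$\gamma=u_1\cdots u_mu',\qquad \sum_i d(u_i)+d(u')\le d(\gamma)+2\Delta(m+1),\tag{2}$$
with $u_i\in U_T$, $u'\in B_{T+\Delta}$ and $m\le d(\gamma)/T$. Taking $T=1$ shows that $D(\gamma)\ll1+d(\gamma)$. In particular $H<\infty$.

### The typical ratio

For $x\in\mathbb H^n$, let $\gamma_xo$ be the nearest orbit point, which is unique for almost every $x$. For a unit tangent vector $\xi$ with geodesic $\xi(t)$, and $t\in\mathbb N$, put
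$$\mathcal D_t(\xi)=D(\gamma_{\xi(0)}^{-1}\gamma_{\xi(t)}).$$
This is a subadditive cocycle on $T^1X$. It is integrable, because $d(x,\Gamma o)$ is integrable on $X$. The time-one map of the geodesic flow is ergodic. So Kingman's theorem defines a constant $h$ by
$$\mathcal D_t/t\longrightarrow\delta h\qquad\text{almost everywhere and in }L^1.\tag{3}$$

**Lemma 1.** For every $\varepsilon>0$ there is $\eta>0$ such that
$$\#\{\gamma\in B_r: D(\gamma)>(\delta h+\varepsilon)d(\gamma)\}\ll e^{(\delta-\eta)r}.$$

*Proof.* We first prove the weaker bound $o(e^{\delta r})$. Suppose $j-1<d(\gamma)\le j$. The vectors $\xi$ based in a fixed small ball about $o$ with $d(\xi(j),\gamma o)\le3$ have measure $\gg e^{-\delta j}$. They satisfy $\mathcal D_j(\xi)=D(\gamma)+O(1)$. For fixed $j$ these sets have bounded overlap, so (3) gives the weaker bound.

Now take parameters $A\ge1$ and $T\ge\max(A,4\Delta,4)$, and put
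$$W(\gamma)=\exp\Bigl(-\bigl(\delta-\tfrac1T\bigr)d(\gamma)+\tfrac AT\bigl(D(\gamma)-(\delta h+2\varepsilon)d(\gamma)\bigr)\Bigr).$$
By (2) and subadditivity,
$$W(\gamma)\le C_1^{m+1}W(u_1)\cdots W(u_m)W(u'),$$
where $C_1$ is independent of $A$ and $T$.

Split $U_T$ into shells: shell $0$ is $d(u)\le T$, and shell $j\ge1$ is $T+j-1<d(u)\le T+j$. Every $u\in U_T$ has $d(u)\ge T/2$. So by (1), the elements with $D(u)\le(\delta h+\varepsilon)d(u)$ have total weight
$$\ll e^{-A\varepsilon/2}\sum_{j\ge0}e^{-\delta j/2+j/T}\ll e^{-A\varepsilon/2},$$
uniformly in $A$ and $T$. Fix $A$ so that this weight is less than $1/(3C_1)$.

Consider the remaining elements of shell $j$. Since $D\ll1+d$, each has weight $\ll_A e^{-\delta(T+j)+\delta j/4}$ once $T$ is large. Their total weight is $\ll_Ae^{-\delta j/4}$ by (1). For fixed $j$ it tends to $0$ as $T\to\infty$, by the weaker bound. By dominated convergence we can fix $T$ with $C_1\sum_{u\in U_T}W(u)<1$.

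Summing a geometric series gives $\sum_{\gamma\in\Gamma} W(\gamma)<\infty$. Every $\gamma\in B_r$ with $D(\gamma)>(\delta h+2\varepsilon)d(\gamma)$ has $W(\gamma)\ge e^{-(\delta-1/T)r}$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

### The maximal ratio

By Zariski density, choose a set $\Phi\subset\Gamma$ of $3|S|+7$ elements, any four of which have linearly independent images under $\rho$. Any four are then also independent as matrices in $\Gamma$. Equivalence of norms gives $c>0$ with the following property.

$(*)$ For $v\in S$, every linear functional $\varphi$ on $M_2(K_v)$ satisfies $|\varphi(\rho(f))|_v\ge c\|\varphi\|$ for all but at most three $f\in\Phi$. The same holds for the original real or complex matrices $f$.

The next lemma is a variant of one of Abels, Margulis and Soifer [AMS].

**Lemma 2.** There is $C_0$ such that $D(\gamma)\le\delta H\,d(\gamma)+C_0$ for all $\gamma$. In particular $h\le H$.

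*Proof.* By $(*)$, some $f\in\Phi$ satisfies $|\operatorname{tr}\rho(\gamma f)|_v\gg\|\rho(\gamma)\|_v$ for all $v\in S$ at once. At each place, the larger eigenvalue has at least half the absolute value of the trace. Hence
$$D(\gamma)\le\ell_D(\gamma f)+O(1)\le\delta H\,d(\gamma f)+O(1)\le \delta H\,d(\gamma)+O(1).\qquad∎$$

Call the vector $(\lceil\log\|\rho(\gamma)\|_v\rceil)_{v\in S}$ the *size class* of $\gamma$. The ball $B_r$ meets $O(r^{|S|})$ size classes. Each class has bounds $b_v\ge1$, equal to $1$ outside $S$, such that its members satisfy
$$\|\rho(\gamma)\|_v\le b_v,\qquad \prod_vb_v^{n_v}\asymp e^{D(\gamma)/2}.\tag{4}$$

## 3. Small height gives few lengths

We prove parts 3 and 4 of Theorem C. Here $\operatorname{tr}\rho(\gamma)=\operatorname{tr}\gamma$.

**Lemma 3.** The elements $\gamma\in B_r$ with $D(\gamma)\le E$ have $O(r^{|S|}e^{E/2})$ distinct traces.

*Proof.* Fix a size class and a coset $\gamma_0\Gamma^{(2)}$. By Zariski density we may take $\operatorname{tr}\gamma_0\ne0$. For $\gamma=\gamma_0g$ in this coset,
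$$x:=\operatorname{tr}\gamma_0\operatorname{tr}\gamma=\operatorname{tr}(\gamma_0^2g)+\operatorname{tr}g\in k .$$
We have $|x|_v\ll b_v$ for $v\in S$, and $|x|_v\le1$ for the other places.

The number of $x\in k$ with $|x|_u\le c_u$ at all places $u$ of $k$ is $O(1+\prod_uc_u^{[k_u:\mathbb Q_u]})$ [La, Ch. V, §1]. Since $\sum_{v|u}n_v=[k_u:\mathbb Q_u]$, the bound (4) leaves $O(e^{E/2})$ possibilities for $x$. ∎

Lemmas 2 and 3 give $N'(L)\ll L^{|S|}e^{\delta HL/2}$. This is part 3.

For part 4, choose a representative in $B_{L+2\Delta}$ for each geodesic of length at most $L$. By Lemma 1, all but $O(e^{(\delta-\eta)L})$ of them satisfy $D\le(\delta h+\varepsilon)(L+2\Delta)$. By Lemma 3, these have $O(L^{|S|}e^{(\delta h+\varepsilon)L/2})$ distinct lengths. Therefore
$$N'(L)\ll e^{(\delta-\eta)L}+L^{|S|}e^{(\delta h+\varepsilon)L/2}.$$
If $h<2$, taking $\varepsilon$ small gives $\mu^->0$. Among the non-exceptional geodesics, those of multiplicity less than $e^{(\delta-\delta h/2-\varepsilon)L}$ number $O(L^{|S|}e^{(\delta-\varepsilon/2)L})$. This proves part 4.

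## 4. An element of large height gives many lengths

We prove part 1. The *height* of an algebraic number means its absolute logarithmic Weil height.

**Lemma 4.** Fix $m$ and $q_0$. Let $E$ be a number field of degree at most $m$, and let $c\in\mathcal O_E[1/q_0]$ be nonzero of height at most $r$. Then $c$ has at most $e^{o(r)}$ divisors of height at most $r$ in $\mathcal O_E[1/q_0]$, uniformly in $E$ and $c$.

*Proof.* The ideal $(c)$ has norm $M\le e^{mr}$. It has at most $\tau(M)^m=e^{o(r)}$ ideal divisors, where $\tau$ is the divisor function.

Two generators of one ideal, both of height at most $r$, differ by a unit of height at most $2r$. The unit group has bounded rank and bounded torsion. Modulo torsion, the height is a norm on it, and Northcott's theorem bounds its nonzero values below in terms of $m$. A packing argument leaves $r^{O(1)}$ such units. ∎

Fix $\varepsilon>0$ and $a\in\Gamma$ with $\ell_D(a)>0$. Since $\rho$ is discrete and faithful, $\rho(a)$ is loxodromic. Conjugating $\rho$, and enlarging $K$ and $q_0$, we may write
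$$\rho(a)=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad\rho(\gamma)=\begin{pmatrix}x&y\\z&w\end{pmatrix}.$$
By Lemma 1 there is a set $\mathcal E\subset B_r$ of $e^{(\delta-o(1))r}$ elements, all in one size class, on which $D\le(\delta h+\varepsilon)r$. Their matrix entries have height $O(r)$.

**Step 1: $\mathcal E$ gives $e^{(\delta-o(1))r}$ distinct pairs $(x,w)$.** If $xw\ne1$, Lemma 4 gives $e^{o(r)}$ solutions of $yz=xw-1$.

If $xw=1$, then $\rho(\gamma)$ shares a fixed point with $\rho(a)$. In a discrete group, an element fixing one fixed point of a loxodromic element fixes both. So $y=z=0$.

**Step 2: a power of $a$ separates these pairs.** We have $\operatorname{tr}\rho(a^m\gamma)=\lambda^mx+\lambda^{-m}w$. Suppose two distinct pairs $(x,w)$ and $(x',w')$ give the same value. Then $x\ne x'$ and
$$\lambda^{2m}=-\frac{w-w'}{x-x'}.$$
The product formula and (4) give
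$$\tfrac m2\,\ell_D(a)=\sum_vn_v\log^+|\lambda^{2m}|_v=\sum_vn_v\log\max\bigl(|x-x'|_v,|w-w'|_v\bigr)\le\tfrac12(\delta h+\varepsilon)r+O(1).$$
This fails for a suitable integer $m=(\delta h+\varepsilon)r/\ell_D(a)+O(1)$. For that $m$, the set $a^m\mathcal E$ has $e^{(\delta-o(1))r}$ distinct traces. It lies in $B_L$, where
$$L=r\Bigl(1+(\delta h+\varepsilon)\frac{\ell(a)}{\ell_D(a)}\Bigr)+O(1).\tag{5}$$

**Step 3: from traces to real lengths.** The non-loxodromic elements have finitely many traces. If $n=2$, each length corresponds to two traces.

Let $n=3$, and fix a length $\ell$ that occurs in $a^m\mathcal E$. Put $q=e^\ell$. A trace giving this length has the form $t=\nu+\nu^{-1}$ with $\nu\bar\nu=q$. So $q$ has degree at most $4$ over $K$, has height $O(r)$, and is a unit of $\mathcal O_{K(q)}[1/q_0]$. Substituting $\bar\nu=q/\nu$ gives
$$qt-\bar t=\nu(q-q^{-1}),\qquad(qt-\bar t)(q\bar t-t)=(q^2-1)^2/q .$$
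By the second identity and Lemma 4, there are $e^{o(r)}$ possible values of $qt-\bar t$. By the first, each value determines $t$.

Thus $N'(L)\ge e^{(\delta-o(1))r}$ for all large $r$, with $L$ as in (5). Let $\varepsilon\to0$ and $\ell_D(a)/\ell(a)\to\delta H$. We obtain
$$\liminf_{L\to\infty}\frac{\log N'(L)}L\ge\frac{\delta H}{h+H},$$
which is part 1.

## 5. The equality $h=H$ forces arithmeticity

We prove part 2. Assume $h=H$.

**Step 1: $D=\delta H\,d+O(1)$.** Lemma 2 gives the upper bound. For the lower bound, fix $g\in\Gamma$ and put $E=\delta H\,d(g)-D(g)$.

The vectors $\xi$ with $d(\xi(0),o)<1$ and $d(\xi(d(g)),go)<1$ form a nonempty open set. Apply Birkhoff's theorem to its image in $T^1X$. For almost every $\xi$ we obtain $\kappa>0$, integers $t_1<t_2<\cdots$ and elements $\gamma_i\in\Gamma$ such that $t_i\le i/\kappa$ for large $i$, and
$$t_{i+1}-t_i\ge d(g),\qquad d(\xi(t_i),\gamma_io)<1,\qquad d(\xi(t_i+d(g)),\gamma_igo)<1 .$$
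Write $\gamma_i^{-1}\gamma_{i+1}=gu_i$. Then $d(u_i)\le t_{i+1}-t_i-d(g)+2$, so Lemma 2 gives
$$D(\gamma_i^{-1}\gamma_{i+1})\le\delta H(t_{i+1}-t_i)-(E-2\delta H-C_0).$$
If $E>2\delta H+C_0$, summing over $i$ and using (3) gives $h<H$. Hence $E\le2\delta H+C_0$.

**Step 2: $\rho(\Gamma)$ is bounded at every finite place $v$.** A torsion-free discrete subgroup of $\mathrm{SL}_2(K_v)$ acts freely on the Bruhat–Tits tree. It is therefore free and has no nontrivial unipotent elements. A torsion-free cocompact lattice is not free, and a non-cocompact lattice contains unipotents. So $\rho(\Gamma)$ is not discrete at $v$.

Choose distinct $\gamma_j$ with $\rho(\gamma_j)\to I$ at $v$. Since $\Gamma$ is discrete, $\|\gamma_j\|\to\infty$. Passing to a subsequence, $\gamma_j/\|\gamma_j\|$ tends to a rank-one matrix $uw^{\mathsf T}$, with $u,w$ unit vectors.

Fix $g\in\Gamma$. The singular value decomposition gives unit vectors $e,e'$ such that, for all $f\in\Phi$,
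$$\|gfu\|\ge\|g\|\,|e^{\mathsf T}fu|,\qquad\|w^{\mathsf T}f^{-1}g^{-1}\|\ge\|g\|\,|w^{\mathsf T}f^{-1}e'| .$$
The inverse $f^{-1}$ is the adjugate of $f$, which is linear in $f$. So by $(*)$, some $f\in\Phi$ makes both right-hand sides $\gg\|g\|$. Put $g_j=gf\gamma_jf^{-1}g^{-1}$. For large $j$,
$$d(g_j)\ge2d(g)+d(\gamma_j)-O(1).$$
For large $j$ we also have $D_v(g_j)=0$. Subadditivity at the other places then gives
$$D(g_j)\le2D(g)-2D_v(g)+D(\gamma_j)+O(1).$$
The implied constants do not depend on $g$. By Step 1, $D_v(g)=O(1)$.

**Step 3: the archimedean places.** Let $\Sigma$ be the set of archimedean places $v$ at which the corresponding representation $\rho_v:\Gamma\to\mathrm{PSL}_2(\mathbb C)$ is unbounded. It is nonempty. Steps 1 and 2 give
$$\sum_{v\in\Sigma}n_v\,\ell(\rho_v(\gamma))=\delta H\,\ell(\gamma)\qquad(\gamma\in\Gamma).\tag{6}$$

No $\rho_v(\Gamma)$ is virtually solvable. So on a finite-index subgroup $\Gamma_0$, and after conjugation, each $\rho_v$ with $v\in\Sigma$ has Zariski dense image in one of the real groups $\mathrm{PSL}_2(\mathbb R)$ or $\mathrm{PSL}_2(\mathbb C)$. Call two such representations *equivalent* if they differ by an isomorphism of these Lie groups. Equivalent representations have the same translation lengths, and the same function $\operatorname{tr}^2$ up to complex conjugation.

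By Goursat's lemma, a product of pairwise inequivalent representations has Zariski dense image. Benoist's theorem [Ben] says that the Jordan projections of a Zariski dense subgroup of a real semisimple group generate a closed cone with nonempty interior. Hence the length functions of pairwise inequivalent representations are linearly independent.

The coefficients in (6) are positive. So every $\rho_v$ with $v\in\Sigma$ is equivalent on $\Gamma_0$ to the defining representation of $\Gamma$. In particular $\Gamma$ has algebraic traces, and $k$ is its invariant trace field.

By Step 2, the traces are algebraic integers. By Step 3, they are bounded at every embedding whose restriction to $k$ is neither the identity nor complex conjugation. These conditions characterize arithmetic lattices ([Ta] for $n=2$, and [MR, Theorem 8.3.2] for $n=3$). Theorem C is proved. ∎

## 6. Proof of Theorem A

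Put $\alpha=\cos\frac\pi4$, $c_1=\cos\frac\pi5$ and $c_2=\cos\frac{2\pi}5$. Let
$$G(a,c)=\begin{pmatrix}1&-c&0&-\frac12\\-c&1&-\frac12&0\\0&-\frac12&1&-a\\-\frac12&0&-a&1\end{pmatrix}.$$
The tetrahedron $T_8$ has the cyclic Coxeter diagram with labels $5,3,4,3$. Its Gram matrix is $G=G(\alpha,c_1)$. Let $\theta$ be its reflection representation, whose matrix entries are algebraic integers. Let $\Gamma\subset\mathrm{SL}_2(\mathbb C)$ be the preimage of its rotation group.

### The Galois conjugates

In the basis $(e_1\pm e_2)/\sqrt2$, $(e_4\pm e_3)/\sqrt2$, the matrix $G(a,c)$ splits into two blocks
$$\begin{pmatrix}1\mp c&-\frac12\\-\frac12&1\mp a\end{pmatrix},\qquad\text{with determinants }\ \Delta_\pm(a,c)=(1\mp c)(1\mp a)-\tfrac14 .$$
The conjugates of $(\alpha,c_1)$ are $(\pm\alpha,c_1)$ and $(\pm\alpha,-c_2)$. For $(-\alpha,c_1)$ and $(\alpha,-c_2)$, both blocks are positive definite. Negating $e_2$ and $e_3$ turns $G(-\alpha,-c_2)$ into $G'=G(\alpha,c_2)$. The remaining determinants are:

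| | $\Delta_+$ | $\Delta_-$ |
|---|---|---|
| $G$ | $-0.19406\ldots$ | $2.83818\ldots$ |
| $G'$ | $-0.04761\ldots$ | $1.98463\ldots$ |

Thus $G'$ also has signature $(3,1)$. Its reflection representation $\theta'$ acts on a second hyperbolic space $\mathbb H'$. Put $\tau_\pm=\Delta_\pm(\alpha,c_2)/\Delta_\pm(\alpha,c_1)$. Then
$$\tau_+=0.2453\ldots,\qquad\tau_-=0.6992\ldots,\qquad s:=\sqrt{\tau_+/\tau_-}<0.593 .$$

### An equivariant contraction

In dimension two, [BCDT] use holomorphic contractions, and [Z2] observes that Lipschitz contractions suffice. Here we construct a piecewise projective one. A related construction for right-angled groups appears in [DGK].

As coordinates of a vector in Minkowski space, use its inner products $x_1,\dots,x_4$ with the four unit normals. Then
$$\mathbb H^3=\{[x]:x^{\mathsf T}G^{-1}x<0\},\qquad\mathbb H'=\{[x]:x^{\mathsf T}G'^{-1}x<0\}.$$
In both spaces the $i$-th mirror is $x_i=0$.

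Complete the square in the second variable of each block. That square is the same for $G$ and $G'$. So in a common basis,
$$G=\operatorname{diag}(-1,1,1,1),\qquad G'=\operatorname{diag}(-\tau_+,\tau_-,1,1).$$
It follows that $\mathbb H^3\subset\mathbb H'$. In the two Klein models, the inclusion $\iota$ is the linear map
$$\operatorname{diag}\bigl(\sqrt{\tau_+/\tau_-},\ \sqrt{\tau_+},\ \sqrt{\tau_+}\bigr),$$
which has norm $s$.

The map $\iota$ is $s$-Lipschitz for the hyperbolic metrics. Indeed, $\iota/s$ is a projective map of the ball into itself, so it does not increase the Hilbert metric. The homothety $z\mapsto sz$ multiplies the Klein metric
$$\frac{|dz|^2}{1-|z|^2}+\frac{(z\cdot dz)^2}{(1-|z|^2)^2}$$
by at most $s^2$.

Define $F(\theta(g)x)=\theta'(g)\iota(x)$ for $x\in T_8$ and $g$ in the Coxeter group. The stabilizer of $x$ is generated by the reflections in the faces containing $x$, and their images under $\theta'$ fix $\iota(x)$. So $F$ is well defined and equivariant. It is $s$-Lipschitz on each tile, hence on $\mathbb H^3$. Therefore
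$$d'(\gamma):=d\bigl(F(o),\theta'(\gamma)F(o)\bigr)\le s\,d(\gamma).\tag{7}$$

### The height

On $\Gamma$ we have $\theta\cong\rho\otimes\bar\rho$. At every place, matrices in $\mathrm{SL}_2$ have norm at least $1$, and norms multiply under tensor products. So $\rho$ is bounded wherever $\theta$ is. This covers all finite places, and all embeddings $\sigma$ for which $G^\sigma$ is definite.

For any other $\sigma$, the representation $\theta^\sigma$ is isomorphic to $\theta$ or $\theta'$. Let $\pi:\Gamma\to\mathrm{PSL}_2(\mathbb C)$ be the corresponding action on $\mathbb H^3$ or $\mathbb H'$. Then
$$\operatorname{Ad}\rho^\sigma\subset\Lambda^2\theta^\sigma\cong\operatorname{Ad}\pi\oplus\operatorname{Ad}\bar\pi .$$
Since $\operatorname{Ad}\rho^\sigma$ is irreducible, it is isomorphic to one of the two summands. Its character determines $\sigma|_k$, because $\operatorname{tr}\operatorname{Ad}=\operatorname{tr}^2-1$.

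Each embedding of $k$ contributes $2\log\|\rho^\sigma(\gamma)\|+O(1)$ to $D(\gamma)$. We have shown that at most two embeddings contribute $d(\gamma)+O(1)$, at most two contribute $d'(\gamma)+O(1)$, and the others contribute $O(1)$. By (7),
$$D(\gamma)\le2(1+s)\,d(\gamma)+O(1).$$
Since $\delta=2$, this gives $H\le1+s$ for $\Gamma$ and for its finite-index subgroups. Theorem C(3) gives $\mu^-\ge1-s>0.407$. These groups are non-arithmetic, so Theorem C(2) gives $\mu^+<1$. ∎

## 7. Proof of Theorem B

Let $\Gamma$ be the triangle group $(2,b,c)$, with $b$ finite. It is generated by matrices $A,B$ with
$$(\operatorname{tr}A,\operatorname{tr}B,\operatorname{tr}AB)=\bigl(0,\,2\cos\tfrac\pi b,\,2\cos\tfrac\pi c\bigr).$$
Its traces are algebraic integers, and $k=\mathbb Q(\cos\frac{2\pi}b,\cos\frac{2\pi}c)$ [MR]. Matrix entries of $\rho(\gamma)$ are fixed linear combinations of the traces $\operatorname{tr}(\gamma f)$, $f\in\Phi$. So $\rho$ is bounded at the finite places.

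An embedding $\sigma$ of $k$ sends the two cosines to $\cos\frac{2\pi i}b$ and $\cos\frac{2\pi j}c$, with $0<i<b/2$ and $0<j<c/2$. If $c=\infty$, read $j/c=0$. Put
$$\alpha_\sigma=\frac12-\frac ib-\frac jc .$$

The following is an instance of the principle that Lyapunov exponents are ratios of degrees (compare [BM]). We include a proof.

**Proposition 5.** The arithmetic dimension of $\Gamma$ is the number of $\sigma$ with $\alpha_\sigma>0$, and
$$h=\sum_{\sigma:\ \alpha_\sigma>0}\frac{\alpha_\sigma}{\alpha_{\rm id}} .$$

*Proof.* An irreducible pair $A,B$ is determined up to conjugacy by the three traces above. Since $\operatorname{tr}A=0$, the signs of the other two can be changed freely by negating $A$ or $B$. So the $\sigma$-conjugate representation is projectively conjugate to the rotation representation of the triangle with angles $\frac\pi2,\frac{\pi i}b,\frac{\pi j}c$.

Irreducibility excludes $\alpha_\sigma=0$. If $\alpha_\sigma<0$, the triangle is spherical and the representation is bounded. If $\alpha_\sigma>0$, the triangle is hyperbolic, of area $\pi\alpha_\sigma$, and the representation is unbounded.

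In the last case, map the original triangle conformally onto the new one, matching vertices, and extend by Schwarz reflection. This gives the equivariant holomorphic map $F_\sigma:\mathbb H^2\to\mathbb H^2$ of Cohen and Wolfart [CW]. It is $1$-Lipschitz by the Schwarz–Pick lemma. Its hyperbolic Jacobian $J_\sigma$ is $\Gamma$-invariant, with mean $\alpha_\sigma/\alpha_{\rm id}$ on $X$.

We now have $D(\gamma)=\sum_\sigma d(F_\sigma(o),F_\sigma(\gamma o))+O(1)$, the sum being over $\alpha_\sigma>0$. Since $d(x,\Gamma o)$ is integrable, averaging over $T^1X$ gives
$$\int\mathcal D_t\,d\xi=\sum_\sigma\int d\bigl(F_\sigma(\xi(0)),F_\sigma(\xi(t))\bigr)\,d\xi+O(1).\tag{8}$$

For $p\in\mathbb H^2$, put $u_p(y)=2\log\cosh(d(p,y)/2)$. This function has Laplacian $1$ and equals $d(p,y)+O(1)$. Since $F_\sigma$ is holomorphic, $u_p\circ F_\sigma$ has Laplacian $J_\sigma$. Take $p=F_\sigma(x)$. By Green's formula, the mean of $u_p\circ F_\sigma$ on the circle of radius $t$ about $x$ is
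$$\int_0^t\frac1{2\pi\sinh r}\Bigl(\int_{B(x,r)}J_\sigma\Bigr)dr .$$
Averaging over $x\in X$ gives
$$\frac{\alpha_\sigma}{\alpha_{\rm id}}\int_0^t\tanh\frac r2\,dr=\frac{\alpha_\sigma}{\alpha_{\rm id}}\,t+O(1).$$
Substituting in (8) and using (3) proves the formula. ∎

It remains to list the embeddings with $\alpha_\sigma>0$. The indices $i,j$ are coprime to $b,c$ respectively. For $(2,5,11)$ they vary independently. For $(2,9,54)$, the index $i$ is the distance from $j$ to $9\mathbb Z$.

| group | indices with $\alpha_\sigma>0$ | ratios of the $\alpha_\sigma$ | $h$ |
|---|---|---|---|
| $(2,7,\infty)$ | $i=1,2,3$ | $5:3:1$ | $9/5$ |
| $(2,9,\infty)$ | $i=1,2,4$ | $7:5:1$ | $13/7$ |
| $(2,18,\infty)$ | $i=1,5,7$ | $4:2:1$ | $7/4$ |
| $(2,3,19)$ | $j=1,2,3$ | $13:7:1$ | $21/13$ |
| $(2,5,11)$ | $(i,j)=(1,1),(1,2),(1,3),(2,1)$ | $23:13:3:1$ | $40/23$ |
| $(2,9,54)$ | $j=1,7,11,17,19$ | $10:4:2:2:1$ | $19/10$ |

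In every row $h<2$. Each group has arithmetic dimension greater than one, so it is non-arithmetic. Parts 2 and 4 of Theorem C now give Theorem B, with $\beta=1-h/2$. ∎
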